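\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\title[Left-invariant metrics with entire Grauert tubes]{Imaginary time flows, chains of subgroups and left-invariant metrics with entire Grauert tubes on compact Lie groups}
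\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we use Hamiltonian flows in imaginary time to decide when the adapted complex structure of a left-invariant metric on a compact connected Lie group $G$ exists on all of $T^*G$. This problem was posed by Aslam, Burns and Irvine, who solved it for $SU(2)$. We solve it for the $G\times T$-invariant metrics on every $G$, where $T$ is a maximal torus. With no symmetry assumption, we solve it for all groups whose simple factors have rank one, such as $SO(4)$, and for all groups of dimension at most nine, such as $SU(3)$. In these cases, the Grauert tube is entire if and only if the geodesic Hamiltonian is a sum of non-negative quadratic Casimir functions along a chain of subalgebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compact real analytic Riemannian manifold $M$ determines a complex structure near the zero section of $T^*M$, characterized by the property that complexified geodesics are holomorphic curves \cite{GS,LS}. This adapted complex structure can be obtained by continuing the geodesic flow to imaginary time \cite{HK}. When it exists on all of $T^*M$, one says that $M$ has an entire Grauert tube. Such metrics have non-negative curvature \cite{LS} and their tubes are closely related to affine varieties \cite{To,So}, but they have been classified in very few situations.

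Compact Lie groups are a natural class for which to ask for a classification. Bi-invariant metrics have entire tubes \cite{Sz1}. The property passes to Riemannian quotients \cite{Ag}, and hence to the deformations of Cheeger \cite{Ch}, while Sz\H{o}ke \cite{Sz2} showed that it fails for some Berger spheres. Aslam, Burns and Irvine \cite{ABI} asked which left-invariant metrics on a compact connected Lie group $G$ have entire tubes. They answered the question for $SU(2)$, using the complete integrability of the rigid body. As far as we know, no larger non-abelian group has been treated completely. On larger groups the geodesic flow is in general not integrable.

In this paper, we approach the problem through an idea of Mour\~ao, Nunes and Pereira \cite{MNP}. For the purposes of geometric quantization, they compose two commuting imaginary time flows on $T^*G$, generated by a bi-invariant function and by a convex function of the moment map of a maximal torus $T$. The resulting K\"ahler form is a sum of two contributions, the second being the Hessian of the convex function. We iterate this along chains of subgroups and also read it backwards: at large imaginary time the Hessian dominates, so that convexity is necessary. Large imaginary time also imposes algebraic identities along the equilibria of the combined flows, and these produce the chain of subgroups. No integrability is assumed.

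The outcome is Theorem \ref{main}. The metrics with entire tubes are exactly those whose Hamiltonian is a sum of non-negative quadratic Casimir functions along a chain of subalgebras, in each of the following classes: the $G\times T$-invariant metrics on an arbitrary $G$; all left-invariant metrics on groups locally isomorphic to $SU(2)^r\times U(1)^k$; and all left-invariant metrics on groups locally isomorphic to $SU(3)\times U(1)^k$. The sufficiency of the condition is essentially contained in \cite{Sz1,Ag}. The new part is its necessity.

\begin{remark}
We do not solve the problem of \cite{ABI} in full. We expect the same answer for all left-invariant metrics on all compact groups. The smallest case left open is that of metrics on $Sp(2)$ which are not right-invariant under a maximal torus.
\end{remark}

\section{Adapted complex structures on $T^*G$}

\subsection{Preliminaries}
Let $\langle\cdot,\cdot\rangle$ be an $\Ad$-invariant inner product on $\g$, extended bilinearly to $\g_\C$, and let $(u,v)=\langle u,\bar v\rangle$. We write $\Pi_\kk$ for the orthogonal projection onto a subspace $\kk$. In the left trivialization $T^*G\cong G\times\g$,
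\[
\omega_{(x,y)}\big((v,\eta),(v',\eta')\big)=\langle v,\eta'\rangle-\langle\eta,v'\rangle+\langle y,[v,v']\rangle .
\]
A self-adjoint operator $A$ on $\g$ defines the Hamiltonian $H=\frac12\langle y,Ay\rangle$, whose flow $\phi_t$ solves
\[
\dot x=x\cdot Ay,\qquad \dot y=[y,Ay].
\]
For $A>0$ this is the geodesic flow of the left-invariant metric $\langle A^{-1}\cdot,\cdot\rangle$.

For $m\in T^*G$, let $\Lambda_t(m)\subset T_m(T^*G)\otimes\C$ be the inverse image under $d\phi_t$ of the vertical space $\{v=0\}$. A complex Lagrangian subspace is \emph{positive} if the Hermitian form $\hh(J)=i\omega(J,\bar J)$ is positive definite on it. We use the following known criterion.

\begin{proposition}[\cite{LS,Sz1,HK}]
The metric defined by $A>0$ has an entire Grauert tube if and only if, for every $m$, the curve $\Lambda_t(m)$ extends holomorphically to $\{\im z\geq0\}$, with $\Lambda_z(m)$ positive for $\im z>0$.
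\end{proposition}

This condition depends only on $\g$ and $A$. When it holds, we call $A$ \emph{entire}.

In real linear Darboux coordinates, the positive Lagrangians are the graphs $q=-Zp$ with $Z$ symmetric and $\im Z>0$. If $L$ is one of them, they are also the Lagrangian graphs of the maps $W\colon L\to\bar L$ with $\|W\|<1$. The Lagrangians on which $\hh\geq 0$ correspond to $\|W\|\leq1$. We call $W$ the bounded model.

\subsection{Chain Hamiltonians}
A \emph{Casimir operator} of a subalgebra $\kk\subset\g$ is a self-adjoint operator with image in $\kk$ which commutes with $\ad_\kk$.

\begin{definition}
We call $A$ a \emph{chain operator} if $A=C_0+\dots+C_l$, where $C_j$ is a Casimir operator of $\kk_j$ and $\g=\kk_0\supset\kk_1\supset\dots\supset\kk_l$ are subalgebras. It is a \emph{positive chain operator} if one can take all $C_j\geq0$.
\end{definition}

These are properties of $H$ as a quadratic form on $\g^*$, so they do not depend on the invariant inner product. The flows of the $C_j$ commute, and the flow of $A$ is entire in time, with
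\begin{equation}\label{chainflow}
x(z)=x\,e^{zC_0y}e^{zC_1y}\cdots e^{zC_ly}\in G_\C .
\end{equation}

\begin{lemma}\label{restrict}
Let $A=C+B$ be entire, where $C$ is a Casimir operator of $\g$ and $B$ has image in a subalgebra $\kk$. Then the metric induced on $\kk$ is entire, and its operator is $C'+B$, with $C'$ a Casimir operator of $\kk$.
\end{lemma}

\begin{proof}
The space $\mathfrak p=A^{-1}\kk=\{y\mid Cy\in\kk\}$ is $\ad_\kk$-stable. It is therefore preserved by $\dot y=[y,Ay]$, so the subgroup $K$ with Lie algebra $\kk$ is totally geodesic. Along a geodesic of $K$, tangential and normal Jacobi fields are $\omega$-orthogonal and split $\Lambda_t$. Hence positivity is inherited by $K$. The map $\Pi_\kk\colon\mathfrak p\to\kk$ is an equivariant isomorphism, and the induced operator is $A(\Pi_\kk|_{\mathfrak p})^{-1}=C(\Pi_\kk|_{\mathfrak p})^{-1}+B$.
\end{proof}

\section{K\"ahler structures from chain Hamiltonians}

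\subsection{Positive chains}
We first extend to chains the additivity observed in Section 3.1 of \cite{MNP}.

\begin{proposition}\label{suff}
A positive chain operator $A>0$ is entire.
\end{proposition}

\begin{proof}
Fix $m$ and $z$ with $\im z>0$. The space $\Lambda_z(m)$ consists of the $\omega$-duals of the covectors $\beta^A_a=\langle a,dx(z)\,x(z)^{-1}\rangle$, $a\in\g_\C$. Let $\hh_A(a)$ be the value of $\hh$ on the dual of $\beta^A_a$. We show by induction on $l$ that $\hh_A\geq0$ for every positive chain operator.

If $A=C_0>0$, this is the case of a bi-invariant metric, and $C_0\geq0$ follows by continuity. In general, let $A=C_0+B$ and $u=e^{zC_0\mu}$, where $\mu=\Ad_xy$ is the moment map for left translations. By \eqref{chainflow}, $x^A(z)=u\,x^B(z)$, so that
\[
\beta^A_{\Ad_ua}=\langle b,d\mu\rangle+\beta^B_a ,
\]
where $b\in\g_\C$ does not depend on $B$. The dual of $\langle b,d\mu\rangle$ generates a left translation, and the values of $\beta^B_a$ on such generators do not depend on $B$. Comparing with the case $B=0$, for which $\hh_B=0$, we obtain
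\[
\hh_A(\Ad_ua)=\hh_{C_0}(\Ad_ua)+\hh_B(a).
\]
Since $x^B(z)$ depends on $y$ only through $\Pi_{\kk_1}y$, the Poisson bracket $\hh_B(a)$ can be computed on $xK_1\times\kk_1\cong T^*K_1$, where $K_1$ is the subgroup with Lie algebra $\kk_1$. It is non-negative by induction.

Thus $\|W_z\|\leq1$ on the upper half-plane. As $A>0$, the inequality is strict for small $z\in i\R_+$. By the maximum principle, it is strict whenever $\im z>0$.
\end{proof}

\subsection{Convexity is necessary}
Given a chain operator, let $\mathcal S$ be the set of subalgebras which are simple ideals of some $\kk_j$. Let $\zz$ be the sum of the centers of the $\kk_j$, which is abelian. Collecting terms,
\begin{equation}\label{collect}
A=\sum_{\sss\in\mathcal S}c_\sss\Pi_\sss+Q,
\end{equation}
where $Q$ has image in $\zz$. Replacing $\kk_j$ by $\kk_j+\zz$ and adding a last member, we may assume that the chain ends with $\zz$.

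\begin{theorem}\label{signs}
If the chain operator \eqref{collect} is entire, then $c_\sss\geq0$ for all $\sss$, and $Q\geq0$. In particular, it is a positive chain operator.
\end{theorem}

\begin{proof}
We use the action variables of Thimm and Guillemin--Sternberg \cite{Th,GSt}. Let $\lambda_\sss(y)$ be the point of a fixed Weyl chamber of $\sss$ which is conjugate to $\Pi_\sss y$, and let $I=((\lambda_\sss)_\sss,\Pi_\zz y)$. Where all $\Pi_\sss y$ are regular, the components of $I$ are analytic and Poisson commute. Moreover, $H=\frac12\langle I,FI\rangle$ with $F=\bigoplus_\sss c_\sss\,\mathrm{id}\oplus Q$.

We claim that the components of $I$ are independent at almost every $y$. A dependence is a relation $\sum\xi_\sss\in\zz$, where $\xi_\sss\in\sss$ commutes with $\Pi_\sss y$ and not all $\xi_\sss$ vanish. Let $j(\sss)$ be the last index with $\sss\subset\kk_j$, and let $j$ be the least $j(\sss)$ for which $\xi_\sss\neq0$. Let $\g'$ be the sum of the $\sss$ with $j(\sss)=j$. Then $\mathfrak l=\g'\cap\kk_{j+1}$ contains no non-zero ideal of $\g'$, and it contains a non-zero element commuting with $\Pi_{\g'}y$. Hence $\Pi_{\g'}y$ is conjugate under $\exp\mathfrak l$ into the centralizer of some $\xi\neq0$ in a fixed Cartan subalgebra of $\mathfrak l$. There are finitely many such centralizers. The conjugates of one of them form a null set unless $[\xi,\mathfrak l]=[\xi,\g']$. This is impossible, because the subalgebra generated by $[\xi,\g']$ is a non-zero ideal. The claim follows.

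Fix a point $m$ where the components are independent. Let $\Psi_\theta$ be the time one flow of $\langle\theta,I\rangle$. It is the right translation by a product of $e^{\theta_\zz}$ and of factors $k_\sss(y)e^{\theta_\sss}k_\sss(y)^{-1}$, where $k_\sss(y)$ conjugates $\lambda_\sss$ to $\Pi_\sss y$. The entries of $d\Psi_\theta(m)$ are therefore finite sums of exponentials $e^{i\langle\gamma,\theta\rangle}$, with $\gamma$ real and with constant coefficients.

Choose linear Darboux coordinates at $m$ whose first momenta are the components of $dI$. Since $\phi_t=\Psi_{tFI}$, the map $d\phi_t(m)$ is the shear $(q,p)\mapsto(q+t(F\oplus0)p,p)$ followed by $d\Psi_{tFI(m)}$. Thus the matrix of $\Lambda_z(m)$ is
\[
Z_z=Z^0_z+z(F\oplus0),
\]
where the entries of $Z^0_{is}$ are quotients of finite sums of real exponentials in $s$. Each non-zero entry is asymptotic to some $ce^{\kappa s}$ as $s\to+\infty$. Since $\im Z_z>0$ on the upper half-plane, the Schwarz lemma gives $Z_{is}=O(s)$. Hence $Z^0_{is}$ is bounded, and $F\oplus0=\lim s^{-1}\im Z_{is}\geq0$.
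\end{proof}

\section{Rigidity along relative equilibria}

\subsection{Triangular decompositions}
For a Hermitian operator $P$, let $E_+(P)$, $E_0(P)$ and $E_-(P)$ be its positive, zero and negative spectral subspaces.

\begin{lemma}\label{equil}
Let $A$ be entire. Let $y,X\in\g$ be such that $\ad_X$ commutes with $A$ and $q=Ay-X$ commutes with $y$. Let $V\subset\g_\C$ be stable under $A$ and $\ad_y$, with $\ad_q=c\,\ad_y$ on $V$ for some $c>0$. On $V$, put
\[
P=i\,\ad_y,\qquad S=1-A/c .
\]
Let $V'\subset V$ be stable under $S$ and $PS$, with $S\geq0$ on $V'$, and let $R=(S|_{V'})^{1/2}$, extended by zero. Then
\[
R\big(V'\cap E_\epsilon(P)\big)\subset E_\epsilon(RPR),\qquad \epsilon\in\{+,0,-\}.
\]
In particular, if $S\geq0$ on $V$, then $A$ preserves each $E_\epsilon(P)$.
\end{lemma}

\begin{proof}
The flows of $H$ and of $H-\langle X,\cdot\rangle$ differ by right translations, so they define the same $\Lambda_t$. The second has the orbit $(e^{tq},y)$, with linearized equations $\dot v=-[q,v]+A\eta$ and $\dot\eta=[\eta,q]+[y,A\eta]$. On $V\oplus V$, after rescaling time by $c$, these are
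\[
\dot v=iPv+(1-S)\eta,\qquad\dot\eta=iPS\eta .
\]
Let $s>0$ and let $J$ be the solution with $J(is/2)=(0,\eta)$. Since $\omega$ is conserved,
\[
0\leq\hh(J)=i\omega\big(J(is/2),\overline{J(-is/2)}\big)=(\eta,M_s\eta),\qquad M_s=\int_0^se^{(s-w)P}(1-S)e^{wPS}dw .
\]
Let $g_s(\lambda)=(e^{s\lambda}-1)/\lambda$. Then $M_s=g_s(P)-Sg_s(PS)$, since both sides vanish at $s=0$ and solve $M'=PM+(1-S)e^{sPS}$. For $\eta\in V'$ we obtain
\[
\big(g_s(RPR)R\eta,R\eta\big)\leq\big(g_s(P)\eta,\eta\big).
\]
The function $g_s$ is positive. As $s\to\infty$, it is bounded for $\lambda<0$, linear for $\lambda=0$ and exponential for $\lambda>0$. Therefore, on $V'$, $R$ maps $E_-$ into $E_-$ and $E_-\oplus E_0$ into $E_-\oplus E_0$. Replacing $(y,X)$ by $(-y,-X)$ gives the same with $E_+$, and the inclusions follow. If $V'=V$, the images of the three subspaces under $R$ are orthogonal, so $S=R^2$ preserves each subspace.
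\end{proof}

\begin{proposition}\label{triang}
Consider an entire metric on a non-abelian $\g$. The invariant inner product can be chosen so that $A\leq1$ and $AY=Y$ for some non-central $Y$. Then $A$ preserves the summands of a triangular decomposition $\g_\C=\bar\nn\oplus\ttt_\C\oplus\nn$ for which $Y\in\ttt$ and $-i\langle Y,\cdot\rangle$ is dominant.
\end{proposition}

\begin{proof}
Take an invariant quadratic form on $\g^*$ which is larger than $H$, and decrease its semisimple part by a scalar factor until it first touches $H$. The contact occurs at a non-central $Y$. By Lemma \ref{equil}, with $X=0$ and $V=\g_\C$, $A$ preserves the centralizer $\mathfrak l\neq\g$ of $Y$ and the two nilradicals $E_\pm(i\,\ad_Y)$. By Lemma \ref{restrict}'s argument, $A|_{\mathfrak l}$ is entire: the corresponding subgroup is totally geodesic, since $\dot y=[y,Ay]$ preserves $\mathfrak l$. By induction on the dimension, $A$ preserves a triangular decomposition of $\mathfrak l_\C$, a property which does not depend on the invariant inner product. Adding the nilradicals gives the result.
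\end{proof}

\subsection{$G\times T$-invariant metrics}
Let $\g_1$ be a semisimple ideal of $\g$ with Cartan subalgebra $\ttt_1$, and suppose that $A$ commutes with $\ad_{\ttt_1}$. Then $A$ acts on each root space $\g_\alpha$ of $\g_1$ by a scalar $a_\alpha=a_{-\alpha}>0$.

\begin{proposition}\label{ultra}
If $A$ is entire and $\alpha,\beta,\alpha+\beta$ are roots of $\g_1$, then $a_{\alpha+\beta}\geq\min(a_\alpha,a_\beta)$.
\end{proposition}

\begin{proof}
Call $\alpha$ bad if there are roots $\beta$ and $\gamma=\pm\beta\pm\alpha$ with $a_\alpha\geq a_\beta>a_\gamma$. We must show that there are no bad roots. Otherwise, among the bad roots with largest $a_\alpha$, choose a longest one.

Let $V$ be the sum of the root spaces in the $\alpha$-string through $\gamma$, with ordered orthonormal weight basis $v_1,\dots,v_d$, $2\leq d\leq4$. Lemma \ref{equil} applies to every $y\in\ttt_1+\su(2)_\alpha$, with $c=a_\alpha$ and $X=\Pi_{\ttt_1}(Ay-cy)$, because $q-cy$ centralizes $\g_1$. The operator $P$ can be any real scalar plus any Hermitian generator of the irreducible action of $\su(2)_\alpha$ on $V$. In particular, it is tridiagonal. The operator $S$ is diagonal, and it has two adjacent entries $0\leq s_\beta<s_\gamma$.

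Choose $P$ with exactly one negative eigenvalue. If $S>0$, then $S$ preserves the line $E_-(P)$. Such lines form a connected family spanning $V$, so $S$ is scalar, a contradiction.

Otherwise, consider the maximal run of consecutive positive entries containing $s_\gamma$. An entry adjacent to this run is not negative, for it would belong to a bad root $\delta$ with $a_\delta>a_\alpha$. Hence it is zero. If the run contained neither end of the string, then $d\geq3$ and one end would be adjacent to it. That end would be a bad root $\delta$ with $a_\delta=a_\alpha$, longer than $\alpha$. We may therefore assume that $s_1,\dots,s_k>0$ and $s_{k+1}=0$.

The space $V'=\spn(v_1,\dots,v_{k+1})$ is stable under $S$ and $PS$. Let $P$ be a small generic $SU(2)$-rotation of $\diag(-\frac12,\frac12,\dots)$. Then $(Pv_1,v_1)<0$, and the line $E_-(P)$ is not orthogonal to $v_{k+1}$. Thus $\eta=v_1+\zeta v_{k+1}\in E_+(P)$ for some $\zeta\in\C$. By Lemma \ref{equil}, $R\eta=\sqrt{s_1}\,v_1\in E_+(RPR)$. This contradicts $(RPRv_1,v_1)=s_1(Pv_1,v_1)<0$.
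\end{proof}

\section{Metrics without torus symmetry}

\subsection{The flow near a flat torus}
In this Section, $A$ is entire and preserves $\bar\nn\oplus\ttt_\C\oplus\nn$. Choose root vectors $e_\alpha\in\nn$ and $f_\alpha=-\bar e_\alpha$ such that $h_\alpha=[e_\alpha,f_\alpha]$ is the coroot. Viewing $y$ as a linear form on $\g_\C$,
\[
H=-\tfrac12\tau(y|_\ttt,y|_\ttt)-\sum_{\alpha,\beta>0}a_{\alpha\beta}\,y(e_\alpha)\,y(f_\beta).
\]
Here $a$ is Hermitian, and $\tau$ is a symmetric bilinear form on $\ttt_\C^*$ which is real on the real span of the weights. Elements of this span will be called real. We write $\lambda_\alpha=\lambda(h_\alpha)$ and $\hat\lambda=\diag(\lambda_\alpha)$. On a simple ideal of type $A$, a Casimir operator has $a=c\,\mathrm{id}$ and $\tau(\lambda,\alpha)=c\lambda_\alpha$.

Near the identity of $G_\C$, write $x=\bar n\,e^\theta e^w$ with $\bar n\in\exp\bar\nn$, $\theta\in\ttt_\C$ and $w=\sum w_\alpha e_\alpha$. Let $\pi,\lambda,p$ be the conjugate momenta, with $p$ a row vector. On $\pi=0$ we have $y|_\ttt=\lambda-\sum w_\alpha p_\alpha\alpha$, and
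\begin{equation}\label{cell}
H=-\tfrac12\tau(\lambda,\lambda)+p\cdot D_\lambda(w)-\Gamma(w;p).
\end{equation}
Here $\Gamma$ is quadratic in $p$ and vanishes at $w=0$. The vector field $D_\lambda$ is linear in $\lambda$, and
\[
D_\lambda(w)=E(\lambda)w+O(w^2),\qquad E(\lambda)=\diag(\tau(\lambda,\alpha))-a\hat\lambda .
\]
From now on, $\nu$ is real with all $\nu_\alpha>0$. Then $\hat\nu E(\nu)$ is Hermitian, so $E(\nu)$ is diagonalizable over $\R$.

\begin{proposition}\label{jets}
Let $\psi_s$ be the flow of $-D_\nu$, lifted to the momenta $p$. Every Taylor coefficient at $w=0$ of $H\circ\psi_s$, with $H$ as in \eqref{cell}, grows at most polynomially as $s\to+\infty$.
\end{proposition}

\begin{proof}
The complex Lagrangian submanifold $\mathcal L=\{\pi=0,\ p=0,\ \lambda=i\nu\}$ contains the real point $m_0=(e,i\nu)$. It is invariant under the flow, which on $\mathcal L$ fixes $\bar n$, translates $\theta$ and solves $\dot w=iD_\nu(w)$. Let $\chi_t$ be the cotangent lift of this motion of the positions. Solving the linearized equations along $\mathcal L$, we find that at $m\in\mathcal L$ the space $\Lambda_t(m)$ is a graph, $\delta(\text{position})=-Z_t(m)\,\delta(\text{momentum})$. As a quadratic form in the momenta,
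\[
Z_t=2\int_0^tH\circ\chi_{t'}\,dt' .
\]
The Taylor coefficients of $Z_t$ at $m_0$ are exponential polynomials in $t$, and $\chi_{is}$ acts on $(w,p)$ as $\psi_s$. It is therefore enough to show that these coefficients have polynomial growth on $\im z\geq0$.

At $m_0$, the linearized equations split into a toral part and a root part. On the first, $Z_z$ is linear in $z$. The root part of $T_{m_0}\mathcal L$ has the $\hh$-orthogonal basis $(f_\alpha,0)$, $(e_\alpha,[y,e_\alpha])$, on which $\hh=-\nu_\alpha<0$. All Lagrangians with $\hh\geq0$ are transverse to it, and they form a compact set. Hence the root part of $Z_z(m_0)$ is bounded.

Now $Z_z(m)$ is a fractional linear function of the bounded model $W_z(m)$, with coefficients analytic in $m$. The inverse of its denominator at $m_0$ is an affine function of $Z_z(m_0)$. Thus the Taylor coefficients of $Z_z$ are polynomials in $Z_z(m_0)$ and in those of $W_z$. The linearized equations at $m_0$ have imaginary spectrum, so Lemma \ref{app} in the Appendix completes the proof.
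\end{proof}

\begin{lemma}\label{top}
Restrict $a$ and $E$ to a non-empty set of positive roots $\alpha_i$ whose root vectors span an $a$-stable subspace. The eigenvalues of $E(\lambda)$ are then real linear forms in $\lambda$. For generic $\nu$, let $\ell(\nu)$ be the largest one, let $\Phi$ be its space of left eigenvectors, and let $\Sigma$ be the union of their supports. There are $c_i\in\R$, zero for $i\notin\Sigma$, such that:
\begin{enumerate}[label=(\roman*)]
\item $\tau(\lambda,\alpha_i)=\ell(\lambda)+c_i\lambda_i$ for $i\in\Sigma$;
\item $b=a-\diag(c_i)$ satisfies $\Phi b=0$;
\item the block $b_\Sigma$ is non-negative, with image $U=\{u\in\C^\Sigma\mid\Phi u=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\nu$ where the number of distinct eigenvalues is maximal. By Proposition \ref{jets}, $e^{sE(\nu)}E(\lambda)e^{-sE(\nu)}$ has polynomial growth. Hence every $E(\lambda)$ preserves the increasing filtration by eigenvalues of $E(\nu)$. On each graded piece, $E(\lambda)$ is scalar for real $\lambda$ near $\nu$, and so for all $\lambda$. In particular, $\varphi E(\lambda)=\ell(\lambda)\varphi$ for $\varphi\in\Phi$, that is,
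\[
\varphi_i\big(\tau(\lambda,\alpha_i)-\ell(\lambda)\big)=(\varphi a)_i\lambda_i .
\]
This gives (i) and (ii). The Hermitian matrix $\hat\nu(\ell(\nu)-E(\nu))$ is non-negative, with kernel $\hat\nu^{-1}\Phi^*\subset\C^\Sigma$, where $\Phi^*$ consists of the adjoints of the rows in $\Phi$. Its $\Sigma$-block is $\hat\nu b_\Sigma\hat\nu$, which gives (iii).
\end{proof}

We say that $A$ \emph{reduces} if, for some Casimir operator $C$ of $\g$, the image of $A-C$ lies in a proper subalgebra.

\subsection{Groups with simple factors of rank one}

\begin{proposition}\label{rankone}
If $[\g,\g]=\su(2)^r$ with $r\geq1$, then every entire $A$ reduces.
\end{proposition}

\begin{proof}
Apply Proposition \ref{triang}, and then Lemma \ref{top} to all positive roots. Subtracting a Casimir operator does not change $D_\lambda$ or $\Gamma$. We may thus replace $a$ by $b$ and assume that $\tau(\cdot,\alpha_i)=\ell$ for $i\in\Sigma$. In this case $y(e_i)=p_i$ and $y(f_i)=\lambda_iw_i-w_i^2p_i$. Hence $D_\lambda$ is linear in $w$ and, with componentwise products,
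\[
\Gamma(w;p)=\tfrac12\tau\Big(\sum w_ip_i\alpha_i,\sum w_ip_i\alpha_i\Big)-p\cdot b(w^2p).
\]
Let $N=\{w\mid\Phi w=0\}$, the sum of the eigenspaces of $E(\nu)$ below $\ell(\nu)$. For $w\in N$, the derivative of $\Gamma$ with respect to $p$ in the direction $\varphi\in\Phi$ is $-p\cdot b(w^2\varphi)$. Let $u,u'\in N$ have eigenvalues $\mu,\mu'$. By Proposition \ref{jets}, $b(uu'\varphi)$ involves only eigenvalues at most $\mu+\mu'-\ell(\nu)<\mu'$. Since the image of $b$ lies in $N$, the operator $b\diag(u\varphi)$ is nilpotent for every $u\in N$.

For $u\in U$, put $\lambda=\frac12\sum u_i\varphi_i\alpha_i$. Then $\tau(\lambda,\cdot)=\frac12(\varphi\cdot u)\ell=0$, so $E(\lambda)=-b\hat\lambda$ is nilpotent. As $\tau$ and the eigenvalue forms are real, the same holds when $\lambda$ is replaced by its real or imaginary part $\lambda'$. The Hermitian matrix $b_\Sigma^{1/2}\hat\lambda'b_\Sigma^{1/2}$ is then nilpotent, hence zero. Therefore
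\[
\sum_i\varphi_iu_iu'_i\bar u''_i=0,\qquad u,u',u''\in U,\quad \varphi\in\Phi,
\]
which says that $U$ is closed under $(u,u',u'')\mapsto uu'\bar u''$.

If $0\neq u\in U$ has minimal support, then $|u|^2u'$ is a multiple of $u$ for every $u'\in U$. It follows that $U$ has a basis of vectors with disjoint supports, whose non-zero entries have modulus one. For $u$ in this basis, $\sum u_ie_i$ and its conjugate generate a diagonal copy of $\su(2)$. Let $\ttt'\subset\ttt$ be the subspace where $\alpha_i=\alpha_j$ whenever $i$ and $j$ lie in the support of the same basis vector. These diagonal copies, the factors indexed by $j\notin\Sigma$, and $\ttt'$ span a subalgebra $\kk$. It is proper, as $\kk_\C\cap\nn=N$. The columns of $b$ lie in $N$, and $\tau(\lambda,\cdot)\in\ttt'_\C$ for all $\lambda$. Hence $\kk$ contains the image of $A-C$.
\end{proof}

\subsection{The group $SU(3)$}

\begin{proposition}\label{su3}
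If $[\g,\g]=\su(3)$, then an entire $A$ either commutes with a maximal torus or reduces.
\end{proposition}

\begin{proof}
Take the inner product, $Y$ and the decomposition of Proposition \ref{triang}. Let $e_1=E_{12}$, $e_2=E_{23}$ and $e_3=E_{13}$. Multiplying matrices, one finds on $\pi=0$
\begin{align*}
y(e_1)&=p_1-\tfrac12w_2p_3,\qquad y(e_2)=p_2+\tfrac12w_1p_3,\qquad y(e_3)=p_3,\\
y(f_1)&=\lambda_1w_1-w_1^2p_1+(\tfrac12w_1w_2-w_3)p_2+O(w^2)p_3,\\
y(f_2)&=\lambda_2w_2+(\tfrac12w_1w_2+w_3)p_1-w_2^2p_2+O(w^2)p_3,\\
y(f_3)&=(\lambda_1+\lambda_2)w_3+\tfrac12(\lambda_1-\lambda_2)w_1w_2+O(w^2)p .
\end{align*}
The part of $\Gamma$ which is linear in $w$ is $w_3\Theta(p)$, where $\Theta(p)=(pa)_2p_1-(pa)_1p_2$.

\emph{Step 1: we may assume that $a_{31}=a_{32}=0$.} Applying $\sum\partial_{w_i}\partial_{p_i}$ to $w_3\Theta(p)$ gives $p\cdot\xi$, where $\xi=a_{32}e_1-a_{31}e_2$. Suppose that $\xi\neq0$. By Proposition \ref{jets}, $\xi$ involves only non-positive eigenvalues of $E(\nu)$, so $(\hat\nu E(\nu)\xi,\xi)\leq0$. Let $\nu$ tend to $\nu^0=-i\langle Y,\cdot\rangle$. On $\nn$, $E(\nu^0)$ is a positive multiple of $(1-A)\hat\nu^0$, and $A\leq1$. Hence $\xi'=\hat\nu^0\xi$ satisfies $A\xi'=\xi'$. By Lemma \ref{equil}, $A$ preserves the spaces $E_\epsilon(i\,\ad_y)$ for all $y=\zeta\xi'+\overline{\zeta\xi'}$, $\zeta\in\C$.

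If both coordinates of $\xi'$ are non-zero, take $\zeta=1$. The centralizer of $y$ in $\mathfrak{sl}(3,\C)$ is spanned by $y$ and the traceless part of $y^2$. Its projection to $\nn$ is $\spn(\xi',e_3)$, which is thus $A$-stable. Then $e_3$ is an eigenvector, so $\xi=0$, a contradiction.

If $\xi'$ is a non-zero multiple of $e_1$, then $A$ preserves all the lines $\C(e_2+e^{i\vartheta}e_3)$. Again $e_3$ is an eigenvector. The case of $e_2$ is symmetric.

If $\xi'=0$, we may assume by symmetry that $\nu^0_1=0<\nu^0_2$ and $\xi\in\C e_1$. As $A$ preserves the centralizer of $Y$, $e_1$ is an eigenvector of $E(\nu)$. Its eigenvalue $\tau(\nu,\alpha_1)-a_{11}\nu_1$ is non-positive on the dominant chamber and vanishes at $\nu^0$. It therefore equals $-\varepsilon\nu_1$ with $\varepsilon\geq0$. Thus $\su(2)_{\alpha_1}$ is $A$-stable, hence totally geodesic, and Theorem \ref{signs} applied to it gives $\varepsilon=0$. So $A$ is scalar on $\su(2)_{\alpha_1}$. Conjugating by an element of this $SU(2)$, we diagonalize $A$ on $\spn(e_2,e_3)$, and then $A$ commutes with a maximal torus.

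\emph{Step 2.} Let $a_{31}=a_{32}=0$. If $a_{12}=0$, then $A$ commutes with $T$. Otherwise, conjugate by $T$ so that $a_{12}>0$, and apply Lemma \ref{top} to $\alpha_1,\alpha_2$. The upper block of $a$ is then $\diag(c_1,c_2)+uu^\top$ with $u_1,u_2>0$, and $\Phi$ is spanned by $\varphi=(u_2,-u_1)$. With $d_i=c_i-a_{33}$, the eigenvalues of $E(\lambda)$ are
\[
\ell,\qquad \ell'=\ell-u_1^2\lambda_1-u_2^2\lambda_2,\qquad \ell_3=2\ell+d_1\lambda_1+d_2\lambda_2 ,
\]
where $\ell'$ belongs to $u$ and $\ell_3$ to $e_3$. The form $\Theta=u_1u_2(p_1^2-p_2^2)+(a_{22}-a_{11})p_1p_2$ is not a multiple of $(p\cdot u)^2$. Proposition \ref{jets} thus gives $\ell_3\geq\ell+\ell'>2\ell'$ at every $\nu$. In particular, $d_i+u_i^2\geq0$.

All the $D_\lambda$ are tangent to the surface $(w_1,w_2)=\sigma u$. On this surface, for $\zeta=w_3-\frac k2u_1u_2\sigma^2$, we have $D_\lambda\sigma=\ell'\sigma$ and
\[
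D_\lambda\zeta=\ell_3\zeta+\tfrac12u_1u_2\big(k(\ell_3-2\ell')+d_1\lambda_1-d_2\lambda_2\big)\sigma^2 .
\]
Choose $k\in\R$ so that the last term vanishes at $\lambda=\nu$. Then $\psi_s$ multiplies this term by $e^{s(\ell_3-2\ell')(\nu)}$, so it vanishes for all $\lambda$:
\[
k(d_1+2u_1^2)=-d_1,\qquad k(d_2+2u_2^2)=d_2 .
\]
Since $d_i+u_i^2\geq0$, this implies $|k|\leq1$.

On the curve $\zeta=0$, and for $p_3=0$, the derivative of $\Gamma$ with respect to $p$ in the direction $\varphi$ is
\[
\tfrac12u_1u_2\sigma^2\Big[p_1u_1\big((c_2-c_1)(1-k)+\kappa\big)+p_2u_2\big((c_2-c_1)(1+k)+\kappa\big)\Big],
\]
where $\kappa=(3+k)u_2^2-(3-k)u_1^2$. If it were non-zero, it would grow under $\psi_s$ at least like $e^{s(\ell-\ell')(\nu)}$. Hence $k(c_2-c_1)=0$ and $\kappa=c_1-c_2$.

If $k\neq0$, then $d_1=d_2=d$, with $(1+k)d=-2ku_1^2$ and $(1-k)d=2ku_2^2$. The right-hand sides have opposite signs, which contradicts $|k|\leq1$. So $k=0$, and therefore $c_1=c_2=a_{33}$ and $u_1=u_2$. After subtracting a Casimir operator, the image of $a$ is $\C(e_1+e_2)$ and $\tau(\cdot,\alpha_1-\alpha_2)=0$. The image of $A-C$ thus lies in the sum of a principal $\mathfrak{so}(3)$ and the center of $\g$.
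\end{proof}

\section{The classification}

\begin{theorem}\label{main}
Let $A>0$ define a left-invariant metric on a compact connected Lie group $G$. Assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item the metric is right-invariant under a maximal torus of each simple factor of rank at least two;
\item $[\g,\g]=\su(3)$.
\end{enumerate}
Then the Grauert tube is entire if and only if $A$ is a positive chain operator. In particular, this holds for all left-invariant metrics when the simple factors of $G$ have rank one, and when $\dim G\leq9$.
\end{theorem}

\begin{proof}
By Proposition \ref{suff} and Theorem \ref{signs}, it is enough to show that an entire $A$ is a chain operator. We argue by induction on $\dim\g$, the abelian case being trivial. By Lemma \ref{restrict}, we need only show that $A$ reduces to a proper subalgebra on which the induced metric satisfies (a).

Assume (a), and let $\g=\g_1\oplus\g_2$, where $\g_1$ is the sum of the simple ideals of rank at least two. If $\g_1=0$, apply Proposition \ref{rankone}; no subalgebra of $\g$ has a simple ideal of higher rank. Otherwise, let $c=\min a_\alpha$ over the roots of $\g_1$. By Proposition \ref{ultra}, the root spaces with $a_\alpha>c$, together with $\ttt_1$ and $\g_2$, span a proper subalgebra. It contains the image of $A-c\,\Pi_{\g_1}$, and the induced metric is invariant under $\ad_{\ttt_1}$, so (a) persists.

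Case (b) follows from Proposition \ref{su3}. Indeed, either (a) holds, or the proof reduces $A$ to a subalgebra whose only simple ideal is $\mathfrak{so}(3)$.
\end{proof}

We obtain the following explicit descriptions.

\begin{corollary}
Let $A>0$ be $G\times T$-invariant, equal to $A_\ttt$ on $\ttt$ and to $a_\alpha$ on $\g_\alpha$. Let $\Pi_c$ be the orthogonal projection of $\ttt$ onto the span of the $ih_\alpha$ with $a_\alpha>c$. The Grauert tube is entire if and only if
\[
a_{\alpha+\beta}\geq\min(a_\alpha,a_\beta)\ \text{ whenever $\alpha,\beta,\alpha+\beta$ are roots,}\qquad\text{and}\qquad A_\ttt\geq\int_0^\infty\Pi_c\,dc .
\]
\end{corollary}

\begin{proof}
The first condition is necessary by Proposition \ref{ultra}. When it holds, $\ttt$ and the root spaces with $a_\alpha>c$ span subalgebras $\kk_c$, which form a finite chain. Then $A=\int_0^\infty\Pi_{[\kk_c,\kk_c]}\,dc+Q$, with $Q=A_\ttt-\int_0^\infty\Pi_c\,dc$. Now apply Proposition \ref{suff} and Theorem \ref{signs}.
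\end{proof}

\begin{corollary}
Let $\Pi_1,\Pi_2$ be the projections onto the simple ideals of $\mathfrak{so}(4)$. A left-invariant metric on $SO(4)$ has an entire Grauert tube if and only if
\[
A=c_1\Pi_1+c_2\Pi_2+Q\qquad\text{or}\qquad A=c_1\Pi_1+c_2\Pi_2+c_3\Pi_{\mathfrak d}+c_4\Pi_{\mathfrak l},
\]
where all $c_i\geq0$, $Q\geq0$ has image in a Cartan subalgebra, $\mathfrak d$ is a diagonal $\mathfrak{so}(3)$ and $\mathfrak l\subset\mathfrak d$ is a line.
\end{corollary}

\begin{proof}
The maximal subalgebras of $\mathfrak{so}(4)$ are the diagonal ones and those of the form $\su(2)\oplus\R$. Listing the chains through them and applying Theorem \ref{main} gives the result.
\end{proof}

\section{Appendix}
We prove here the estimate used in Proposition \ref{jets}.

\begin{lemma}\label{app}
Let $A$ be entire and let $m_0=(e,y)$ with $[y,Ay]=0$. Suppose that $d\phi_t(m_0)$ has polynomial growth for $t\in\R$. Let $W_z(m)$ be the bounded model of $\Lambda_z(m)$ in real analytic Darboux coordinates centered at $m_0$. Then every Taylor coefficient of $W_t$ at $m_0$ extends to a holomorphic function of polynomial growth on the upper half-plane.
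\end{lemma}

\begin{proof}
In the variables $(e^{-tAy}x(t),y(t))$, the flow is autonomous and analytic, and it fixes $m_0$. By Gronwall's inequality, it extends holomorphically to a complex ball of radius $c(1+|t|)^{-N}$ around $m_0$, with polynomially bounded derivatives. As $\Lambda_t(m_0)$ is real, it is uniformly transverse to $\bar L$. After adjusting $c$ and $N$, $W_t$ is therefore holomorphic and bounded by $2$ on this ball.

Fix a real direction $\xi$, and let $W_t^{(j)}$ be the Taylor coefficients of $\varepsilon\mapsto W_t(\varepsilon\xi)$. Assume that the statement holds for orders less than $j$, and put
\[
R_\varepsilon(z)=\varepsilon^{-j}\Big(W_z(\varepsilon\xi)-\sum_{i<j}\varepsilon^iW_z^{(i)}\Big).
\]
For real $t$ we have $\|R_\varepsilon(t)\|\leq C(1+|t|)^{N'}$, uniformly in small $\varepsilon>0$. This follows from Cauchy's estimates when $\varepsilon\xi$ lies in half of the ball, and from $\|W_t\|\leq1$ otherwise. On the upper half-plane, $R_\varepsilon$ is holomorphic and of polynomial growth, since $\|W_z\|\leq1$. By the Phragm\'en--Lindel\"of principle, the functions $(z+i)^{-N'}R_\varepsilon(z)$ are uniformly bounded. They are the Poisson integrals of their boundary values, which converge to $(t+i)^{-N'}W^{(j)}_t$ as $\varepsilon\to0$. Their limit gives the required extension. Mixed coefficients are obtained by polarization in $\xi$.
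\end{proof}

\begin{thebibliography}{MNP}

\bibitem[Ag]{Ag} R.~Aguilar, \emph{Symplectic reduction and the homogeneous complex Monge--Amp\`ere equation}, Ann. Global Anal. Geom. 19 (2001).

\bibitem[ABI]{ABI} V.~Aslam, D.~Burns and D.~Irvine, \emph{Left-invariant Grauert tubes on $SU(2)$}, Q. J. Math. 69 (2018).

\bibitem[Ch]{Ch} J.~Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. 8 (1973).

\bibitem[GS]{GS} V.~Guillemin and M.~Stenzel, \emph{Grauert tubes and the homogeneous Monge--Amp\`ere equation}, J. Differential Geom. 34 (1991).

\bibitem[GSt]{GSt} V.~Guillemin and S.~Sternberg, \emph{The Gelfand--Cetlin system and quantization of the complex flag manifolds}, J. Funct. Anal. 52 (1983).

\bibitem[HK]{HK} B.~Hall and W.~Kirwin, \emph{Adapted complex structures and the geodesic flow}, Math. Ann. 350 (2011).

\bibitem[LS]{LS} L.~Lempert and R.~Sz\H{o}ke, \emph{Global solutions of the homogeneous complex Monge--Amp\`ere equation and complex structures on the tangent bundle of Riemannian manifolds}, Math. Ann. 290 (1991).

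\bibitem[MNP]{MNP} J.~M.~Mour\~ao, J.~P.~Nunes and M.~B.~Pereira, \emph{Partial coherent state transforms, $G\times T$-invariant K\"ahler structures and geometric quantization of cotangent bundles of compact Lie groups}, arXiv preprint, July 2019.

\bibitem[So]{So} K.~Song, \emph{Revised Demailly's affineness criterion and algebraization of entire Grauert tubes}, arXiv:2605.05582.

\bibitem[Sz1]{Sz1} R.~Sz\H{o}ke, \emph{Complex structures on tangent bundles of Riemannian manifolds}, Math. Ann. 291 (1991).

\bibitem[Sz2]{Sz2} R.~Sz\H{o}ke, \emph{Adapted complex structures and Riemannian homogeneous spaces}, Ann. Polon. Math. 70 (1998).

\bibitem[Th]{Th} A.~Thimm, \emph{Integrable geodesic flows on homogeneous spaces}, Ergodic Theory Dynam. Systems 1 (1981).

\bibitem[To]{To} B.~Totaro, \emph{Complexifications of nonnegatively curved manifolds}, J. Eur. Math. Soc. 5 (2003).

\end{thebibliography}

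\end{document}
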